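\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\VOA}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sS}{\mathsf S}
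\newcommand{\sT}{\mathsf T}
\newcommand{\act}{\triangleright}

\begin{document}
\title{Adams operations and a logarithmic Verlinde formula\\ for irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the complexified Grothendieck ring of any modular tensor category, semisimple or not, is a graded algebra. Cabling supplies its Adams operations, and degrees in the ring are read off from the $\tau$-dependent $S$-matrix of the irreducible characters. It follows that this matrix and the partition into blocks determine the fusion rules modulo the square of the radical. Under a gap condition on modular weights they determine the fusion rules completely, by an explicit formula of Verlinde type. The condition always holds when the twist has Jordan blocks of size at most two, and it holds for any number of symplectic fermions. For a simple self-dual $C_2$-cofinite vertex operator algebra of CFT type we deduce that the Jordan blocks of the fusion matrices are no larger than those of $L_0$.
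\end{abstract}

\tableofcontents

\section{Introduction}

The Verlinde formula \cite{Ve,Hu} is useful because it needs so little input: the modular transformations of the irreducible characters give the fusion rules. In a logarithmic conformal field theory the transformation law becomes
\begin{equation}\label{eq:chars}
 \ch_U(-1/\tau)=\sum_X S_{UX}(\tau)\,\ch_X(\tau)
\end{equation}
with polynomials $S_{UX}(\tau)$, and the fusion matrices can no longer be diagonalised. Whether $S(\tau)$ still yields the product in the Grothendieck ring has been asked since \cite{FHST}, see \cite{RW} for a review. Several recipes are known for the triplet algebras.

Gainutdinov and Runkel \cite{GR1} gave a formula valid in every factorisable pivotal finite tensor category. Its input is much larger than $S(\tau)$, as it uses the multiplication in the centre of the endomorphism algebra of a projective generator. In this paper we show how much of the fusion ring can be obtained without that multiplication.

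\medskip

Let $\Cc$ be a modular tensor category, by which we mean a factorisable finite ribbon category. Write its twist as $\theta=\theta_s e^\nu$ with $\theta_s$ semisimple and $\nu$ nilpotent. The categorical counterpart of the matrix in \eqref{eq:chars} is
\begin{equation}\label{eq:Sintro}
 S_{UX}(\tau)=t_{P_X}\big(z_U\,e^{\tau\nu}\big)\ ,\qquad U,X\in\Irr(\Cc)\ .
\end{equation}
Here $P_X$ is the projective cover of $X$, $t$ is the modified trace, and $z_U$ is the open Hopf link coloured by $U$. For a block $b\subset\Irr(\Cc)$ let $w_b$ be the largest degree of the $S_{\one X}(\tau)$ with $X\in b$. We have two main results.

\medskip\noindent
{\em Grading of the Grothendieck ring} (Theorem \ref{thm:grading}): The algebra $A=\Cb\ot\Gr(\Cc)$ decomposes as
\[
 A=\bigoplus_b\ \bigoplus_{i=0}^{w_b}A_b^i\ ,\qquad A_b^i\,A_b^j\subset A_b^{i+j}\ ,\qquad \dim A_b^0=1\ .
\]
The matrix $S(\tau)$ sends a non-zero element of $A_b^i$ to a vector of degree exactly $w_b-i$ in $\tau$. For $k$ in an arithmetic progression, the trace of the cyclic braid on $X^{\ot k}$ defines a ring endomorphism of $\Gr(\Cc)$ which acts on $A^i_b$ by $k^i$. So $\Gr(\Cc)$ behaves like the $K$-theory of a space, with Adams operations and a Chern character. In particular, Jordan blocks of fusion matrices are never larger than those of $\theta$.

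\medskip\noindent
{\em Verlinde formula} (Theorem \ref{thm:ver}): Given $S(\tau)$ and the blocks, proceed as follows.
\begin{enumerate}
\item In each block $b$ pick $X$ with $\deg S_{\one X}=w_b$ and set $\lambda_b(U)=\lim_{\tau\to\infty}S_{UX}(\tau)/S_{\one X}(\tau)$.
\item Let $w'_b$ be the largest degree of the $S_{UX}-\lambda_b(U)S_{\one X}$ with $U\in\Irr(\Cc)$, $X\in b$.
\item If $2w'_b<w_b$ for all $b$, the fusion rules are the unique solution of
\[
 \sum_W N_{UV}^{~W}S_{WX}=\lambda_b(U)S_{VX}+\lambda_b(V)S_{UX}-\lambda_b(U)\lambda_b(V)S_{\one X}\qquad(X\in b)\ .
\]
\end{enumerate}
The gap condition in step 3 is automatic if $\nu^2=0$. If it holds and $\deg S_{\one X}=w_b$ for every $X\in b$ and every $b$, the result is just the limit of Verlinde's own expression,
\begin{equation}\label{eq:limit}
 N_{UV}^{~W}=\lim_{\tau\to\infty}\ \sum_X\frac{S_{UX}(\tau)\,S_{VX}(\tau)\,\big(S(\tau)^{-1}\big)_{XW}}{S_{\one X}(\tau)}\ .
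\end{equation}

Two limitations should be stated at once. Without the gap condition we obtain step 3 only up to a remainder of degree at most $2w_b'-w_b\le w_b-2$, and we do not know whether $S(\tau)$ determines this remainder. Secondly, our theorems are categorical. They apply to vertex operator algebras (VOAs) by McRae's rigidity theorem \cite{McR}, but the equality of the matrices in \eqref{eq:chars} and \eqref{eq:Sintro} is part of the comparison of modular and categorical $S$-transformations conjectured in \cite{GR1}, which we do not prove.

\medskip

Section \ref{sec:torus} collects the topological input. Sections \ref{sec:cable} and \ref{sec:cov} study two kinds of cables, Section \ref{sec:grading} constructs the grading, and Section \ref{sec:ver} derives the formula. Symplectic fermions are treated in Section \ref{sec:sf}. Earlier logarithmic Verlinde formulas \cite{FHST,FK,GaR,GT,CW,CG,GR2} are discussed in Remark \ref{rem:lit}.

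\bigskip

The ground field is $\Cb$ throughout, and $\deg 0=-\infty$.

\section{Class functions and the solid torus}\label{sec:torus}

In this section we fix notation, state the properties of the non-semisimple TFT that we need, and prove a lemma on products of class functions.

\medskip

Let $\Cc$ be a modular tensor category. The algebra $Z=\End(\mathrm{Id}_\Cc)$ is a product of local algebras, one for each block $b$, with units $e_b$. The element $\theta_s\in Z$ acts on the block of a simple object $X$ by the scalar $\theta_X$. By \cite{Et} there is an $m\ge1$ with $\theta_s^m=1$. Let $\ell_b$ be the least integer with $\nu^{\ell_b}e_b=0$.

Let $L=\int^Y Y^*\ot Y$, with dinatural transformation $\iota$, and let $\CF=\Cc(\one,L)$ be the algebra of class functions. An element $z\in Z$ acts on $L$ through $\id\ot z_Y$, and hence on $\CF$. We write $z\act\xi$ for this action, and also $\nu\xi$ for $\nu\act\xi$. For $f\in\End(Y)$ put $\chi(f)=\iota_Y\circ(\id\ot f)\circ\widetilde{\mathrm{coev}}_Y$ and $\chi_Y=\chi(\id_Y)$. Since $\chi(f)$ is additive in short exact sequences \cite[Sect.\,2]{GR2},
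\begin{equation}\label{eq:chif}
 \chi(f)=\sum_{X\in\Irr(\Cc)}\tr\big(f\,\big|\,\Cc(P_X,Y)\big)\,\chi_X\ .
\end{equation}
The map $[Y]\mapsto\chi_Y$ is an injective algebra map \cite{Sh}, and we use it to regard $A$ as a subalgebra of $\CF$. Note that $\nu A=0$.

We recall the following from \cite{Ly} and \cite[Sect.\,3]{GR1}. If $\Lambda\in\CF$ is the normalised integral, then $\rho(z)=z\act\Lambda$ is a linear isomorphism $Z\to\CF$. The Drinfeld map $\Omega:\CF\to Z$ is an algebra isomorphism, and $z_U=\Omega(\chi_U)$. The operators $\sS=\rho\circ\Omega$ and $\sT=\theta\act(-)$ represent $\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$ in a projective action of $SL(2,\Zb)$. They satisfy
\begin{equation}\label{eq:Smult}
 \sS(\xi\eta)=\Omega(\xi)\act\sS\eta\ ,\qquad \sS^2\chi_U=\chi_{U^*}\ .
\end{equation}
The opposite orientation convention for $\Omega$ exchanges $z_U$ and $z_{U^*}$, which affects none of our results.

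For a projective object $P$ and $g\in\End(P)$ define
\[
 \langle P,g\,;\xi\rangle=t_P\big(g\circ\rho^{-1}(\xi)_P\big)\ ,\qquad \langle P,\xi\rangle=\langle P,\id\,;\xi\rangle\ .
\]
This is cyclic in $g$, and $\langle P,g\,;z\act\xi\rangle=\langle P,gz_P\,;\xi\rangle$. By \cite{GR2} the modified trace can be normalised so that $\langle P,g\,;\chi_Y\rangle$ is the trace of $g$ on $\Cc(P,Y)$. With this normalisation, \eqref{eq:Sintro} reads $S_{UX}(\tau)=\langle P_X,e^{\tau\nu}\sS\chi_U\rangle$.

\begin{definition}
For $\sigma\in\Cb$ let
\[
 p_\sigma:\CF\to A\ ,\quad p_\sigma(\xi)=\sum_X\langle P_X,e^{-\sigma\nu}\xi\rangle\,\chi_X\ ,\qquad F_\sigma=\ker p_\sigma\ ,\qquad R(\sigma)=p_\sigma\sS|_A\ .
\]
\end{definition}

The map $p_\sigma$ is a projection onto $A$ and is polynomial in $\sigma$. We have $F_\sigma=e^{\sigma\nu}F_0$ and $\sT F_\sigma=F_{\sigma+1}$. Moreover $R(-\tau)\chi_U=\sum_XS_{UX}(\tau)\chi_X$.

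\medskip

Let $H$ be the solid torus. We label oriented simple closed curves on $\partial H$ by primitive vectors $(l,k)\in\Zb^2$, with meridian $(1,0)$ and longitude $(0,1)$, and give them the surface framing. The space $\CF$ is the state space of $\partial H$ in the TFT of \cite{DGGPR1}, taken in the version in which $H$ need not contain a projective colour. By \cite{DGGPR2} the action of mapping cylinders is the $SL(2,\Zb)$-action above. We use the following properties.
\begin{enumerate}
\item[(T1)] A closed ribbon graph in $H$ defines an element of $\CF$. The closure of $f\in\End(Y)$ gives $\chi(f)$, and parallel graphs multiply. Surgery on the core with framing $j$ gives a non-zero multiple of $\sT^j\Lambda$.
\item[(T2)] A closed ribbon graph in a collar of $\partial H$ defines an operator on $\CF$, compatibly with stacking. Conjugation by $\gamma\in SL(2,\Zb)$ gives the operator of the transformed graph.
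\item[(T3)] Let $H'$ be a second solid torus with $H\cup H'=S^2\times S^1$. A closed graph in $H'$ with a projective colour defines a functional on $\CF$, the renormalised invariant of the union. The closure of $g\in\End(P)$, with reversed orientation, gives $\langle P,g\,;-\rangle$.
\end{enumerate}
Moving a loop from $H'$ into $H$ shows that, for $f\in\End(Y)$,
\begin{equation}\label{eq:slide}
 \langle Y^*\ot P,f^*\ot g\,;\xi\rangle=\langle P,g\,;\chi(f)\,\xi\rangle\ .
\end{equation}

We also need an algebraic expression for $\langle P,\xi\rangle$. Let $\pi:W\to\one$ be an epimorphism with $W$ projective. Then
\[
 \xi\circ\pi=\chi(g):=\iota_Y\circ(\id\ot g)\circ(\widetilde{\mathrm{coev}}_Y\ot\id_W)
\]
for some $Y$ and some $g:Y\ot W\to Y$. Let $\omega$ be an exact functor from $\Cc$ to vector spaces. It is represented by a projective object, so $\omega(\id\ot\pi)$ has a natural section $s_X:\omega(X)\to\omega(X\ot W)$. Set
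\[
 \Tr_\omega(\xi)=\tr\big(\omega(g)\circ s_Y\big)\ .
\]
This does not depend on $(Y,g)$, because the trace is dinatural and $\Cc(W,L)=\int^Y\Cc(Y\ot W,Y)$. It does not depend on $s$ either. Indeed, if $d:W'\to W$ maps a projective object onto $\ker\pi$, then the difference of two sections factors naturally through $\omega(\id\ot d)$, and $\chi\big(g\circ(\id\ot d)\big)=\xi\pi d=0$. For any choice of $\pi$ one has
\begin{equation}\label{eq:Tr}
 \langle P,\xi\rangle=\Tr_{\Cc(P,-)}(\xi)\ .
\end{equation}
This combines two rules of \cite[Sect.\,4]{DGGPR1}. Next to a projective strand, the circle representing $\xi$ may be replaced by a $Y$-coloured circle with coupon $g$, joined to the strand by $s$. And the invariant of $S^2\times S^1$ containing the closure of an endomorphism of a projective object $P'$ is its trace on $\Cc(P',\one)$.

\begin{lemma}\label{lem:p0}
The map $p_0:\CF\to A$ is an algebra homomorphism. In particular, $F_0$ is an ideal.
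\end{lemma}

\begin{proof}
Write $\xi\pi=\chi(g)$ and $\eta\pi=\chi(g')$, with $g$ and $g'$ defined on $Y\ot W$ and $Y'\ot W$. By the definition of the product of $L$ we have $(\xi\eta)\circ(\pi\ot\pi)=\chi\big((g\ot g')\circ c\big)$, where
\[
 c:Y\ot Y'\ot W\ot W\longrightarrow Y\ot W\ot Y'\ot W
\]
braids the two middle factors. Let $P$ be projective, and let $s$ be a natural section for $\omega=\Cc(P,-)$ and $\pi\ot\pi$.

The functor $\Phi(X,X')=\Cc(P,X\ot X')$ is exact in each variable, so it defines an exact functor on $\Cc\boxtimes\Cc$. The maps $\omega(c)\circ s_{X\ot X'}$ form a natural section for $\Phi$ and $\pi\boxtimes\pi$. Hence $\Tr_\omega(\xi\eta)=\Tr_\Phi(\xi\boxtimes\eta)$, where the right hand side is formed in $\Cc\boxtimes\Cc$. Being exact, $\Phi$ is a direct sum of functors $\Cc(P_U,-)\ot\Cc(P_V,-)$, with multiplicities $\dim\Cc(P,U\ot V)$. Computing $\Tr_\Phi$ with product sections on these summands and using \eqref{eq:Tr} gives
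\[
 \langle P,\xi\eta\rangle=\sum_{U,V}\dim\Cc(P,U\ot V)\,\langle P_U,\xi\rangle\,\langle P_V,\eta\rangle\ .
\]
For $P=P_X$ the multiplicity is $N_{UV}^{~X}$.
\end{proof}

\section{Cables of simple objects}\label{sec:cable}

In this section we compute the action of curve operators on $A$. That indicators transform under the modular group is the idea behind \cite{SZ,NS}, and the evaluation of torus knots by Adams operations goes back to \cite{RJ}. The new point here is the polynomial dependence on the number of strands, which we combine with a congruence at large primes.

\medskip

For a primitive vector $v$ and $x\in A$ let $W_v(x)=\gamma\circ(x\,\cdot)\circ\gamma^{-1}$, where $\gamma(0,1)=v$. By (T1) and (T2), $W_v([X])$ is the operator of the $X$-coloured curve $v$. The map $W_v$ is an algebra homomorphism, and $\gamma W_v\gamma^{-1}=W_{\gamma v}$ for all $\gamma$. Put
\[
 \sT'=\sS^{-1}\sT\sS\ ,\qquad n=\Omega^{-1}(\nu)\in\CF\ .
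\]
On curves, $\sT'(l,k)=(l,k-l)$. By \eqref{eq:Smult}, $\sT'$ is multiplication by $u\,e^n$, where $u=\Omega^{-1}(\theta_s)$ satisfies $u^m=1$. We write $x_s$ for the semisimple part of $x\in A$.

\begin{proposition}\label{prop:Q}
There are a multiple $M$ of $m$ and a linear map $x\mapsto Q_x(t)$ from $A$ to $\End(A)[t]$ with the following properties.
\begin{enumerate}
\item If $k\ge1$, $\gcd(l,k)=1$ and $(l,k)\equiv(0,1)\bmod M$, then $W_{(l,k)}(x)$ preserves $A$ and acts on it by $Q_x(k)$. If $x\in\Gr(\Cc)$, this operator preserves $\Gr(\Cc)$.
\item $Q_x(1)$ is multiplication by $x$.
\item $Q_x(0)$ is multiplication by $x_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X,Y$ be simple and $k\ge1$. Let $\beta\in\End(X^{\ot k}\ot Y)$ be the framed braid which rotates the $k$ strands $X$ rigidly through the angle $2\pi/k$ about the strand $Y$. Then
\begin{equation}\label{eq:beta}
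 W_{(l,k)}([X])\,\chi_Y=\chi(\beta^l)\ ,\qquad \beta^k=\theta_Y^{-1}\,\theta_{X^{\ot k}\ot Y}\ .
\end{equation}
By \eqref{eq:chif}, $W_{(l,k)}(x)$ therefore preserves $A$.

Since $(1,k)=\sT'^{-k}(1,0)$, the operator
\[
 Q_x(t)=\sT^{-1}\,u^{-1}e^{-tn}\;W_{(1,0)}(x)\;u\,e^{tn}\,\sT
\]
equals $\sT^{-1}W_{(1,k)}(x)\sT$ at $t=k$ whenever $k\equiv1\bmod m$. It is polynomial in $t$, so it preserves $A$ for all $t$, and we restrict it to $A$. Part 2 follows from $\sT^{-1}(1,1)=(0,1)$.

Fix a third simple object $W$. Let $q(t)$ be the coefficient of $\chi_W$ in $Q_{[X]}(t)\chi_Y$, and put $\zeta=\theta_W/\theta_Y$. For $k\equiv1\bmod m$, $k\ge1$, equations \eqref{eq:chif} and \eqref{eq:beta} give
\begin{equation}\label{eq:q}
 q(k)=\tr\big(\zeta^{-1}\beta\,\big|\,\Cc(P_W,X^{\ot k}\ot Y)\big)\ .
\end{equation}
By naturality of the twist, the only eigenvalue of $\beta^k$ on this space is $\zeta=\zeta^k$. Thus $q(k)$ is a sum of $k$-th roots of unity, and the number of terms is the multiplicity $[X^{\ot k}\ot Y:W]$.

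By interpolation, the coefficients of the finitely many polynomials $q$ lie in one cyclotomic field $\Qb(e^{2\pi i/M})$, and we may assume $m\,|\,M$. For $k\equiv1\bmod M$ the number $q(k)$ then lies in $\Qb(e^{2\pi i/M})\cap\Qb(e^{2\pi i/k})=\Qb$, so it is an integer. For $l$ coprime to $k$, the trace of $(\zeta^{-1}\beta)^l$ is a Galois conjugate of $q(k)$, and hence equals $q(k)$. If $M\,|\,l$, this is the trace of $\beta^l$. This proves part 1. It also shows that $q$ has rational coefficients.

For part 3 let $p\equiv1\bmod M$ be a large prime. Every $p$-th root of unity is congruent to $1$ modulo $1-e^{2\pi i/p}$, so
\[
 q(0)\equiv q(p)\equiv[X^{\ot p}\ot Y:W]\mod p\ .
\]
Write $[X]=x_s+x_n$ in $\Qb\ot\Gr(\Cc)$, with $x_n$ nilpotent. Suppose that the minimal polynomial of $x_s$ splits into distinct linear factors modulo $p$. Then $[X]^p\equiv x_s^p+x_n^p\equiv x_s \bmod p$. Infinitely many primes $p\equiv1\bmod M$ have this property, so $Q_{[X]}(0)$ is multiplication by $x_s$. As $A$ is commutative, $x\mapsto x_s$ is linear, and part 3 follows.
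\end{proof}

\section{Cables of projective objects}\label{sec:cov}

We now show that the subspaces $F_\sigma$ transform under $SL(2,\Zb)$ like the point $\sigma$. For VOAs one should think of $F_{-\tau}$ as the pseudo-traces which vanish at $\tau$. The proof below is purely topological.

\begin{proposition}\label{prop:cov}
Put $F_\infty=\sS F_0$. Then $\gamma F_\sigma=F_{\gamma\sigma}$ for all $\gamma\in SL(2,\Zb)$ and $\sigma\in\Cb\cup\{\infty\}$, where $\gamma$ acts on $\sigma$ by M\"obius transformations.
\end{proposition}

\begin{proof}
Let $P$ be projective, let $k\ge1$ with $k\equiv1\bmod m$, and let $\beta\in\End(P^{\ot k})$ be the rigid rotation through $2\pi/k$. Thus $\beta^k=\theta_{P^{\ot k}}$. We evaluate the functional
\[
 c_{k,P}(\xi)=\langle P^{\ot k},\beta\,;\xi\rangle
\]
in two ways.

First, $\beta\,\theta_s^{-1}e^{-\nu/k}$ has order dividing $k$. Its eigen-summands $P_\zeta\subset P^{\ot k}$ are projective, and
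\[
 c_{k,P}(\xi)=\sum_{\zeta^k=1}\zeta\,\langle P_\zeta,\theta_se^{\nu/k}\act\xi\rangle\ .
\]
Hence $c_{k,P}$ vanishes on $F_{-1/k}$.

Secondly, by (T3), $c_{k,P}$ is given by $H'$ with a single curve coloured by $P^*$, parallel to the curve $(-1,k)$ on the boundary. (For $k=1$ this is the identity $c_{1,P}=\langle P,\sT(-)\rangle$.) The mapping class $\gamma_k=\sT^{-k}\sS^{-1}$ sends $(-1,k)$ to the longitude and the meridian to $(k,-1)$. So, after applying $\gamma_k$, the curve is a longitude, and the solid torus is obtained from $H'$ by surgery on its core with framing $\pm k$. The coloured curve and the surgery curve are parallel, and we can move the latter into $H$. By (T1),
\begin{equation}\label{eq:cable2}
 c_{k,P}(\xi)=a_k\,\big\langle P,\ (\sT^{\epsilon k}\Lambda)\cdot\sT^{-k}\sS^{-1}\xi\big\rangle\ ,
\end{equation}
where $a_k\neq0$ and the sign $\epsilon$ does not depend on $k$. By Lemma \ref{lem:p0}, $c_{k,P}$ vanishes on $\sS\sT^kF_0=\sS F_k$.

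By \eqref{eq:cable2}, the matrix $a_k^{-1}c_{k,P_X}(\chi_Y)$, with $X,Y\in\Irr(\Cc)$, is polynomial in $k$. At $k=1$ it is diagonal and invertible. So for all but finitely many $k\equiv1\bmod m$ the $c_{k,P_X}$ are linearly independent. Their common kernel then has the same codimension $|\Irr(\Cc)|$ as $F_{-1/k}$ and $\sS F_k$, whence $\sS F_k=F_{-1/k}$.

The condition $p_{-1/\sigma}\,\sS\,e^{\sigma\nu}F_0=0$ is Laurent polynomial in $\sigma$, so $\sS F_\sigma=F_{-1/\sigma}$ for all $\sigma\ne0$. Therefore $F_\infty=\lim_{\sigma\to\infty}F_\sigma$ in the Grassmannian. By continuity, $\sS F_\sigma=F_{-1/\sigma}$ and $\sT F_\sigma=F_{\sigma+1}$ hold for all $\sigma\in\Cb\cup\{\infty\}$.
\end{proof}

For $\sigma\neq0$ the maps $p_\sigma\sS$ and $R(\sigma)p_{-1/\sigma}$ agree on $A$, and both vanish on $F_{-1/\sigma}$. Hence
\begin{equation}\label{eq:pS}
 p_\sigma\,\sS=R(\sigma)\,p_{-1/\sigma}\ .
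\end{equation}

\begin{corollary}\label{cor:blocks}
\begin{enumerate}
\item For $\tau\ne0$ we have $\sum_XS_{UX}(\tau)S_{XW}(-1/\tau)=\delta_{U^*,W}$.
\item The idempotents $\varepsilon_b=\Omega^{-1}(e_b)$ lie in $A$, and the algebras $A_b=\varepsilon_bA$ are local. For $\sigma\ne0$, $R(\sigma)$ maps $A_b$ isomorphically onto the span of the $\chi_X$ with $X\in b$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:pS}, $R(\sigma)R(-1/\sigma)=\sS^2|_A$. This is part 1.

The action of $e_b$ commutes with $p_\sigma$. By \eqref{eq:Smult} and \eqref{eq:pS}, the operator $x\mapsto p_{-1/\sigma}(\varepsilon_bx)$ on $A$ equals $R(\sigma)^{-1}e_bR(\sigma)$, so it has trace $|b|$. Letting $\sigma\to\infty$ shows that $p_0(\varepsilon_b)\neq0$. By Lemma \ref{lem:p0} the $p_0(\varepsilon_b)$ are thus non-zero orthogonal idempotents of $A\subset\CF$, one for each block. Since $\CF\cong Z$, they must be all the primitive idempotents of $\CF$. Hence $\varepsilon_b\in A$, and $A_b$ is local. The last claim follows from $R(\sigma)(\varepsilon_bx)=e_b\act R(\sigma)x$.
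\end{proof}

\section{The grading of the Grothendieck ring}\label{sec:grading}

This section contains the central argument. Consider the polynomial family of operators on $A$
\[
 K(\sigma)\,x=p_\sigma(nx)\ ,\qquad K(\sigma)=\sum_{j\ge0}\sigma^jK_j\ .
\]
Thus $K_0$ is multiplication by $p_0(n)$, and $K_1x=-p_0\,\nu(nx)$. We show that $K_1$ is a derivation up to a multiplication operator, that it grades the operators $Q_x(t)$, and that it controls the growth of $S(\tau)$.

\medskip

The first step adapts the determinant argument of \cite{Va,AM,Et} to traces which vanish on idempotents.

\begin{lemma}\label{lem:der}
The map $\partial:A\to A$, $\partial x=K_1x-(K_1\one)\,x$, is a derivation.
\end{lemma}

\begin{proof}
It suffices to prove, for $x,y\in A$ and $\xi\in\CF$, that
\begin{equation}\label{eq:second}
 p_0\big(\nu(xy\xi)+xy\,\nu\xi\big)=p_0\big(x\,\nu(y\xi)+y\,\nu(x\xi)\big)\ ,
\end{equation}
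and then to put $\xi=n$. For $\xi\in A$ all terms vanish. So let $\xi\in F_0$, and let $x=[X]$ and $y=[Y]$ with $X,Y$ simple.

Let $P$ be projective, $P'=X^*\ot Y^*\ot P$ and $E=\End(P')$. The form $\varphi(g)=\langle P',g\,;\xi\rangle$ is a trace on $E$. It vanishes on idempotents, because their images are projective and $\xi\in F_0$. The group $E^\times$ is connected, and its fundamental group is generated by the loops $t\mapsto\exp(2\pi ite)$ with $e$ idempotent. So the Lie algebra homomorphism $\varphi$ integrates to a group homomorphism $\Delta:E^\times\to(\Cb,+)$ with $\Delta(\exp g)=\varphi(g)$. A semisimple element of $E^\times$ is the exponential of a linear combination of idempotents, so $\Delta$ vanishes on it.

For $I\subset\{1,2,3\}$ let $\theta_I\in E$ be the twist of the tensor factors in $I$, where $\theta_{13}$ is defined by conjugating with a braiding. Let $\nu_I$ be the logarithm of its unipotent part. Then $\Delta(\theta_I)=\varphi(\nu_I)$. Applying $\Delta$ to the lantern relation $\theta_{123}\theta_1\theta_2\theta_3=\theta_{12}\theta_{13}\theta_{23}$, and using $\nu_1=\nu_2=0$, we get
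\[
 \varphi(\nu_3)+\varphi(\nu_{123})=\varphi(\nu_{12})+\varphi(\nu_{13})+\varphi(\nu_{23})\ .
\]
By \eqref{eq:slide} and cyclicity, the five terms are the values of $\langle P,-\rangle$ on
\[
 \nu(xy\xi)\ ,\quad xy\,\nu\xi\ ,\quad \chi(\nu_{Y\ot X})\,\xi\ ,\quad x\,\nu(y\xi)\ ,\quad y\,\nu(x\xi)\ .
\]
The third is zero by \eqref{eq:chif}. This proves \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:KQ}
For all $x\in A$ we have $\big[Q_x(t),K(\sigma)\big]=\sigma\,t\,\frac{d}{dt}Q_x(t)$.
\end{lemma}

\begin{proof}
Let $(l,k)$ be as in Proposition \ref{prop:Q}, with $l\ge0$, and put $\sigma=l/k$. By Lemma \ref{lem:p0}, $W_{(0,1)}(x)$ preserves $F_0$. By Proposition \ref{prop:cov}, $W_{(l,k)}(x)$ therefore preserves $F_\sigma$. It also preserves $A$, so
\[
 p_\sigma W_{(l,k)}(x)=Q_x(k)\,p_\sigma\ .
\]
Let $h\ge0$ be a multiple of $M$. Then $\sT'^h$ is multiplication by $e^{hn}$, and $W_{(l,k)}(x)\,e^{hn}=e^{hn}\,W_{(l,k+hl)}(x)$. The vector $(l,k+hl)$ again satisfies the hypotheses of Proposition \ref{prop:Q}. Applying $p_\sigma$ and restricting to $A$ gives, for $t=k$,
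\[
 Q_x(t)\;p_\sigma e^{hn}=p_\sigma e^{hn}\;Q_x\big(t(1+h\sigma)\big)\ .
\]
Both sides are polynomial in $(t,\sigma,h)$, and the triples just considered are Zariski dense in $\Cb^3$. So the identity holds for all complex values. Differentiate it at $h=0$.
\end{proof}

For $x=\sum_Ux_U[U]\in A$ let $S_x(\tau)$ be the vector with entries $\sum_Ux_US_{UX}(\tau)$, $X\in\Irr(\Cc)$. Its degree is the largest degree of an entry. Recall that $w_b=\max_{X\in b}\deg S_{\one X}$.

\begin{theorem}\label{thm:grading}
Let $\Cc$ be a modular tensor category. Each local factor of $A=\Cb\ot\Gr(\Cc)$ has an algebra grading $A_b=\bigoplus_{i\geq0}A_b^i$ with the following properties.
\begin{enumerate}
\item $A_b^0=\Cb\,\varepsilon_b$.
\item If the lowest non-zero component of $x\in A_b$ has degree $i$, then $S_x(\tau)$ is supported on $b$ and has degree exactly $w_b-i$.
\item The top degree of $A_b$ is $w_b$, and $w_b<\ell_b$.
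\item Let $k\ge1$, $k\equiv1\bmod M$. For simple $X$ let $\beta_k\in\End(X^{\ot k})$ be the rigid rotation through $2\pi/k$. Then
\[
 \psi^k[X]=\sum_{W\in\Irr(\Cc)}\theta_W^{-1}\,\tr\big(\beta_k\,\big|\,\Cc(P_W,X^{\ot k})\big)\,[W]
\]
defines a ring endomorphism of $\Gr(\Cc)$, which acts on $A_b^i$ by $k^i$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Parts 1 and 4.} Write $Q_x(t)=\sum_it^iQ_x^{(i)}$. By Lemma \ref{lem:KQ},
\begin{equation}\label{eq:adK}
 [K_1,Q_x^{(i)}]=-i\,Q_x^{(i)}\ ,\qquad [K_j,Q_x^{(i)}]=0\quad(j\neq1)\ .
\end{equation}
By Lemma \ref{lem:der}, the commutator of $K_1$ with multiplication by $x$ is multiplication by $\partial x$. So the space of multiplication operators is stable under $[K_1,-]$. Multiplication by $x$ equals $\sum_iQ_x^{(i)}$, and by \eqref{eq:adK} this is its decomposition into eigenvectors of $[K_1,-]$. Hence $Q_x^{(i)}$ is multiplication by an element $x_i\in A$ with $\partial x_i=-ix_i$, and $x=\sum_ix_i$.

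Thus $A$ is the direct sum of the spaces $A^i=\ker(\partial+i)$, $i\ge0$. This is an algebra grading because $\partial$ is a derivation. By Proposition \ref{prop:Q}(3) we have $x_0=x_s$, so $A^0$ is spanned by the $\varepsilon_b$. With $A_b^i=\varepsilon_bA^i$ this proves part 1. By \eqref{eq:q} with $Y=\one$, we have $\psi^kx=Q_x(k)\one=\sum_ik^ix_i$. Together with Proposition \ref{prop:Q}(1) this proves part 4.

{\em Part 2.} By \eqref{eq:Smult}, $\nu\,\sS x=\sS(nx)$. Using \eqref{eq:pS} we obtain the differential equation
\begin{equation}\label{eq:ode}
 R'(\sigma)=-p_\sigma\,\nu\,\sS|_A=-R(\sigma)\,K(-1/\sigma)\ .
\end{equation}
By \eqref{eq:adK}, each $K_j$ with $j\neq1$ commutes with all multiplication operators, so it is multiplication by some $h_j\in A$. Write $K_1=\partial+h_1$. The element $h_0=p_0(n)$ is nilpotent and so has no component of degree $0$. Let $y$ be its component of degree $1$, and let $\kappa=\sum_b\kappa_b\varepsilon_b$ be the component of degree $0$ of $h_1$.

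The operator $D=\partial+\kappa$ acts on $A_b^i$ by $\kappa_b-i$. Conjugation by $\sigma^D$ multiplies an element of $A^i$, viewed as a multiplication operator, by $\sigma^{-i}$. So \eqref{eq:ode} shows that $\tilde R(\sigma)=R(\sigma)\sigma^{-D}$ satisfies
\[
 \tilde R'(\sigma)=\tilde R(\sigma)\Big(-\frac y\sigma+O(\sigma^{-2})\Big)\ ,
\]
where the bracket is a polynomial in $1/\sigma$. This equation has a regular singular point at $\infty$ with nilpotent residue. As $\tilde R$ is invertible, we get
\[
 R(\sigma)=R_\infty\,\sigma^{-y}\,\big(1+O(\sigma^{-1})\big)\,\sigma^D
\]
with a constant invertible operator $R_\infty$. For $0\ne x\in A_b^i$ this gives, as $\sigma\to+\infty$,
\[
 R(\sigma)x=\sigma^{\kappa_b-i}\big(R_\infty\,\sigma^{-y}x+o(1)\big)\ .
\]
The left hand side is a polynomial in $\sigma$, whereas $\sigma^{-y}x$ is a non-zero polynomial in $\log\sigma$. This forces $yx=0$ and $\deg R(\sigma)x=\kappa_b-i$. Taking $x=\varepsilon_b$ shows that $\kappa_b=w_b$. Part 2 now follows from Corollary \ref{cor:blocks}, since higher components of $x$ contribute lower powers of $\sigma$.

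{\em Part 3.} By part 2, $A_b^i=0$ for $i>w_b$. By \cite{GR2}, the span of the characters of projective objects is stable under $SL(2,\Zb)$. So for $X\in b$ the element $x=\sS^{-1}\chi_{P_X}$ lies in $A_b$, and $R(\sigma)x=\chi_{P_X}$ has degree $0$. Hence $A_b^{w_b}\neq0$. The bound $w_b<\ell_b$ is immediate from \eqref{eq:Sintro}.
\end{proof}

\section{The Verlinde formula}\label{sec:ver}

We can now prove the formula announced in the introduction and apply it to VOAs.

\medskip

Let $\lambda_b:A\to\Cb$ be the character of the local factor $A_b$. The $\lambda_b(U)$ are the eigenvalues of the fusion matrix of $U$. Put
\[
 w_b'=\max\big\{\deg\big(S_{UX}-\lambda_b(U)S_{\one X}\big)\ \big|\ U\in\Irr(\Cc),\ X\in b\big\}\ .
\]

\begin{theorem}\label{thm:ver}
Let $\Cc$ be a modular tensor category, let $b$ be a block, and let $U,V\in\Irr(\Cc)$.
\begin{enumerate}
\item We have $w'_b<w_b$. For any $X\in b$ with $\deg S_{\one X}=w_b$,
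\[
 \lambda_b(U)=\lim_{\tau\to\infty}\frac{S_{UX}(\tau)}{S_{\one X}(\tau)}\ .
\]
\item For every $X\in b$,
\begin{equation}\label{eq:ver}
 \sum_WN_{UV}^{~W}S_{WX}=\lambda_b(U)S_{VX}+\lambda_b(V)S_{UX}-\lambda_b(U)\lambda_b(V)S_{\one X}+r_{UV,X}\ ,
\end{equation}
where $r_{UV,X}(\tau)$ is a polynomial of degree at most $2w_b'-w_b$. The vector $(r_{UV,X})_{X\in b}$ is the image under $S(\tau)$ of an element in the square of the radical of $A_b$.
\item If $2w'_b<w_b$ for all blocks, then for any $\tau\neq0$
\begin{equation}\label{eq:exact}
 N_{UV}^{~W}=\sum_b\sum_{X\in b}\Big(\lambda_b(U)S_{VX}+\lambda_b(V)S_{UX}-\lambda_b(U)\lambda_b(V)S_{\one X}\Big)(\tau)\ S_{XW^*}(-1/\tau)\ .
\end{equation}
The hypothesis holds whenever $\nu^2=0$.
\item If in addition $\deg S_{\one X}=w_b$ for all $b$ and all $X\in b$, then \eqref{eq:limit} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements $\bar U=\varepsilon_b\big([U]-\lambda_b(U)\big)$ span the radical $J_b=\bigoplus_{i>0}A_b^i$. For $X\in b$ the $X$-entry of $S_{\bar U}$ is $S_{UX}-\lambda_b(U)S_{\one X}$. By Theorem \ref{thm:grading}(2), $w_b'<w_b$, and if $J_b\neq0$ then the lowest degree occurring in $J_b$ is $w_b-w_b'$. This gives part 1.

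The product $\bar U\bar V\in J_b^2$ has components only in degrees at least $2(w_b-w_b')$. Hence $S_{\bar U\bar V}$ has degree at most $2w_b'-w_b$. Expanding the product shows that its entries are the $r_{UV,X}$. This is part 2.

If $2w_b'<w_b$ the remainder vanishes, and \eqref{eq:exact} follows from Corollary \ref{cor:blocks}(1). If $\nu^2=0$, then $w_b\le1$. In this case either $w_b=1$ and $w_b'\le0$, or $w_b=0$ and $w'_b=-\infty$. This proves part 3.

Under the hypotheses of part 4, equation \eqref{eq:ver} can be rewritten as
\[
 \frac{S_{UX}S_{VX}}{S_{\one X}}-\sum_WN_{UV}^{~W}S_{WX}
 =\frac{\big(S_{UX}-\lambda_b(U)S_{\one X}\big)\big(S_{VX}-\lambda_b(V)S_{\one X}\big)}{S_{\one X}}\ .
\]
The right hand side is $O(\tau^{2w_b'-w_b})$ and so tends to zero. The entries $(S(\tau)^{-1})_{XW}=S_{XW^*}(-1/\tau)$ stay bounded as $\tau\to\infty$. This gives \eqref{eq:limit}.
\end{proof}

\begin{corollary}\label{cor:jordan}
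The radical of $A_b$ satisfies $J_b^{\,w_b+1}=0$. In particular, the Jordan blocks of every fusion matrix on $A_b$ have size at most $w_b+1\le\ell_b$.
\end{corollary}

\begin{proof}
This follows from parts 1 and 3 of Theorem \ref{thm:grading}.
\end{proof}

Let now $\VOA$ be a simple, self-dual, $C_2$-cofinite VOA of CFT type. By \cite[Thm.\,4.5]{McR}, the category $\Rep(\VOA)$ of grading-restricted generalised modules is a modular tensor category. Its twist is $e^{2\pi iL_0}$, so $\nu=2\pi iL_0^{\mathrm{nil}}$. We obtain, with no further assumption:

\begin{corollary}
Theorems \ref{thm:grading} and \ref{thm:ver} hold for $\Rep(\VOA)$. If $L_0$ has Jordan blocks of size at most $\ell$ on all modules, then the product of any $\ell$ nilpotent elements of $\Cb\ot\Gr(\Rep(\VOA))$ is zero, and all fusion matrices have Jordan blocks of size at most $\ell$.
\end{corollary}

It remains to relate $S(\tau)$ to the functions $\ch_U(\tau)=\tr_Uq^{L_0-c/24}$. Let $G=\bigoplus_XP_X$ and $E=\End_\VOA(G)$. A class function $\xi$ defines the central form $\langle G,-\,;\xi\rangle$ on $E$, and hence a pseudo-trace function \cite{AN,GR1}. All torus one-point functions arise in this way \cite{GZ}. Each generalised $L_0$-eigenspace $G_h$ is a projective $E$-module \cite[Prop.\,5.2]{GR1}. The indecomposable projective $E$-module belonging to $X$ occurs in it $\dim X_h$ times, and $\nu$ acts as a central element of $E$. So the pseudo-trace function of $\xi$, with the vacuum inserted, is
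\begin{equation}\label{eq:pseudo}
 \sum_X\langle P_X,e^{\tau\nu}\xi\rangle\,\ch_X(\tau)\ .
\end{equation}
Consider the following hypothesis.
\begin{enumerate}
\item[(H)] For every simple $U$, the modular $S$-transform of the trace function of $U$ is the pseudo-trace function of $\sS\chi_U$, for a suitable sign of $\Lambda$.
\end{enumerate}
This is the part of \cite[Conj.\,5.10]{GR1} concerning irreducible characters, with the central form $\delta$ of that conjecture taken to be the modified trace, cf.\ \cite{CG,GR2}. Putting $\xi=\sS\chi_U$ in \eqref{eq:pseudo} gives:

\begin{corollary}
Under (H), the transformation law \eqref{eq:chars} holds with the matrix \eqref{eq:Sintro}. If moreover the $\ch_U$ are linearly independent and the gap condition holds, then \eqref{eq:exact} computes the fusion rules of $\VOA$ from its irreducible characters and their partition into blocks.
\end{corollary}

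Here we used that $q$-series which are linearly independent over $\Cb$ are also linearly independent over $\Cb[\tau]$, so that \eqref{eq:chars} determines $S(\tau)$.

\begin{remark}\label{rem:lit}\mbox{}
\begin{enumerate}
\item The matrix $S(\tau)$ was the starting point of Fuchs, Hwang, Semikhatov and Tipunin \cite{FHST}, who used it to block-diagonalise the fusion rules of the triplet algebras. For the same models, Flohr and Knuth \cite{FK} took a limit of Verlinde's expression in an auxiliary parameter, and Gainutdinov and Tipunin \cite{GT} gave a formula in terms of quantum group data. Gaberdiel and Runkel \cite[Eqn.\,(5.31)]{GaR} found a triplet formula built from the constant and linear parts of $S(\tau)$, and suggested that it should generalise according to the size of the Jordan cells of $L_0$. Theorem \ref{thm:ver}(3) gives such a formula for all modular categories with cells of size at most two.
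\item Creutzig and Gannon \cite{CG} expressed open Hopf links through logarithmic Hopf link invariants, in a setting modelled on the triplet and assuming that certain invariants do not vanish. We make no assumption on the structure of the projective objects. A non-vanishing condition enters only in part 4 of Theorem \ref{thm:ver}.
\item Cohen and Westreich \cite{CW} and Gainutdinov and Runkel \cite{GR2} diagonalised the fusion rules on the span of the projective characters. In \cite{GR2} it is also shown that the radical of $A$ is non-zero whenever $\Cc$ is not semisimple. Theorem \ref{thm:grading} describes this radical. The projective characters span a subspace of $\bigoplus_bA_b^{w_b}$, since this span is stable under $\sS$.
\item The formula of \cite[Thm.\,3.9]{GR1} needs no gap condition, but takes the algebra $Z$ as input. By Theorem \ref{thm:ver}(2), the multiplication in $Z$ is needed only for products of two nilpotent classes.
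\end{enumerate}
\end{remark}

\section{Example: Symplectic fermions}\label{sec:sf}

In this section we carry out steps 1--3 of the introduction for the even part of $N$ pairs of symplectic fermions. The corresponding modular category is constructed in \cite{DR}, and its $SL(2,\Zb)$-action is compared with the modular one in \cite{FGR}. Here $L_0$ has Jordan blocks of size $N+1$.

\medskip

The simple objects are $\one,\Pi\one,T,\Pi T$, and the blocks are $\{\one,\Pi\one\}$, $\{T\}$ and $\{\Pi T\}$. The transformation rules of the characters, listed in \cite[App.\,A]{GR1}, give
\[
 S(\tau)=\frac12\begin{pmatrix}
 y&-y&a^{-1}&-a^{-1}\\
 -y&y&a^{-1}&-a^{-1}\\
 a&a&1&1\\
 -a&-a&1&1
 \end{pmatrix},\qquad y=(-i\tau)^N\ ,\quad a=2^N\ .
\]

\subsubsection*{Step 1}
The three blocks have $w_b=N,0,0$. On $(\one,\Pi\one,T,\Pi T)$ the characters $\lambda_b$ take the values
\[
 (1,-1,0,0)\ ,\qquad(1,1,a,a)\ ,\qquad(1,1,-a,-a)\ .
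\]

\subsubsection*{Step 2}
One finds $w_b'=0,-\infty,-\infty$. So the gap condition holds for every $N\ge1$.

\subsubsection*{Step 3}
For $U=V=T$ the right hand side of \eqref{eq:ver} is the row $\tfrac12(0,0,a,-a)$. This is $a^2/2$ times the sum of the first two rows of $S(\tau)$. For $U=\Pi\one$ and $V=T$ it is the last row. Hence
\[
 [T]\,[T]=2^{2N-1}\big([\one]+[\Pi\one]\big)\ ,\qquad[\Pi\one]\,[T]=[\Pi T]\ ,
\]
and the other products follow in the same way. This is the result of \cite[Sect.\,6]{GR1}, obtained there from pseudo-trace functions on a centre of dimension $2^{2N-1}+3$. The hypothesis of Theorem \ref{thm:ver}(4) holds as well, so \eqref{eq:limit} applies.

\begin{remark}
The local factor of $A$ belonging to the first block is $\Cb[x]/(x^2)$, where $x=[T]-[\Pi T]$ has degree $N$. Now take the $r$-th Deligne power of the category for $N=1$. Its twist has Jordan blocks of size $r+1$, and the local factor belonging to the block of $\one$ is $\Cb[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$ with all $x_i$ in degree $1$. Since $(x_1+\dots+x_r)^r\neq0$, the bound in Corollary \ref{cor:jordan} is attained for every $r$. For $r=2$ we have $2w_b'=w_b=2$ and $x_1x_2\ne0$. So the remainder in \eqref{eq:ver} can be non-zero as soon as the gap condition fails.
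\end{remark}

\end{document}
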